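\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\dist}{dist}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lec}{\le_c}

\begin{document}
\title[Hardy spaces which are not primary]{On the failure of
primariness for Hardy spaces with $p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quasi-Banach space $X$ is \textit{primary} if in every decomposition
$X=Y\oplus W$ one of the summands is isomorphic to $X$. The Hardy space
$H^p(\D)$ is known to be primary for $1\le p<\infty$. We prove that it
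is not primary for $0<p<1$. In fact, for every $d\ge1$, the space
$H^p(\D^d)$ is the direct sum of two subspaces neither of which
contains a complemented copy of $H^p(\D)$. No complemented subspace of
$H^p(\D^d)$ which has an unconditional basis and contains $\ell_2$ is
primary, and a separable Triebel--Lizorkin space $F^\alpha_{p,q}(\R^d)$
with $p<1$ is primary only when $q=p$. We also show that the algebra of
operators on $H^p(\D^d)$ has $2^{\mathfrak c}$ maximal ideals, and we
determine which sets of dyadic levels span a copy of the whole space.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec: intro}
Let $X$ and $Y$ be quasi-Banach spaces. We write $Y\lec X$ if $Y$ is
isomorphic to a complemented subspace of $X$. Equivalently, there are
operators $U:Y\to X$ and $V:X\to Y$ such that $VU$ is the identity
of~$Y$.

\begin{definition}
The space $X$ is \textit{primary} if, whenever $X=Y\oplus W$, at least
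one of $Y$ and $W$ is isomorphic to $X$.
\end{definition}

Many of the classical spaces are primary (see \cite{AK} for a recent
catalogue). This is so for $L_p(0,1)$ when $1\le p<\infty$
\cite{AEO,ES}, and hence, by a theorem of Boas \cite{Bo}, for the Hardy
space $H^p(\D)$ of the disc when $1<p<\infty$. M\"uller \cite{Mu}
proved that the dyadic $H^1$ is primary, and this space is isomorphic
to $H^1(\D)$ \cite{Ma}. Local convexity is not needed for results of
this kind. For $0<p<1$, Stiles \cite{St} showed that every
infinite-dimensional complemented subspace of $\ell_p$ is isomorphic to
$\ell_p$, and Kalton \cite{Ka} showed that $L_p(0,1)$ is primary.

This leaves the question of whether $H^p(\D)$ is primary for $0<p<1$.
We know of no earlier answer, and the purpose of this paper is to show
that the answer is negative. More precisely, for $0<p<1$ and $d\ge1$ we
find a decomposition
\begin{equation}\label{eq: main}
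H^p(\D^d)=Y\oplus W,\qquad H^p(\D)\not\lec Y,\qquad H^p(\D)\not\lec W.
\end{equation}

The closest earlier work is that of Kalton, Ler\'anoz and Wojtaszczyk
\cite{KLW} and of Wojtaszczyk \cite{Wo2}. It led to the theorem that
$H^p(\D^d)$, for $p<1$, has only one normalized unconditional basis up
to equivalence and permutation. In Section~\ref{sec: absolute} we prove
the part of their theory that we need: a complemented unconditional
basic sequence splits into finitely many pieces, each equivalent to a
part of the given basis.

Section~\ref{sec: thin} contains the main new step,
Theorem~\ref{thm: decomposition}. It applies to bases which behave like
that of $\ell_p$ on all sufficiently sparse sets of indices, but not on
the whole index set. A counting argument cuts such a basis into finite
blocks so that no infinite family of blocks can be accommodated in the
remaining ones.

In Section~\ref{sec: hardy} we deduce \eqref{eq: main}. We also show
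that \textit{no} complemented subspace of $H^p(\D^d)$ which has an
unconditional basis and contains $\ell_2$ is primary. The same method
proves, for $0<p<1$ and $0<q<\infty$, that the Triebel--Lizorkin spaces
$F^\alpha_{p,q}(\R^d)$ and $\dot F^\alpha_{p,q}(\R^d)$ are primary if
and only if $q=p$. In particular, the real Hardy spaces $H^p(\R^d)$ are
not primary.

For $1\le p<\infty$ the algebra of operators on $H^p(\D)$ has just one
maximal ideal (see \cite{LS}). In Section~\ref{sec: ideals} we show
that for $p<1$ it has $2^{\mathfrak c}$ of them, which is the largest
number possible for a separable space.

The last section makes \eqref{eq: main} explicit and finds the exact
threshold for it. The basis of $H^p(\D^d)$ is indexed by dyadic
rectangles. The rectangles of measure $2^{-n}$, $n\in\Gamma$, span a
copy of $H^p(\D^d)$ if $\Gamma$ has bounded gaps. Otherwise their span
does not even contain a complemented copy of $H^p(\D)$.

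We close this introduction with our conventions. From now on $0<p<1$ is
fixed. Scalars are complex, operators are bounded and linear, and
$\simeq$ denotes isomorphism. The space $H^p(\D^d)$ is identified with
the closure of the analytic polynomials in $L_p(\mathbb T^d)$. The
$\ell_p$-sum of countably many copies of $X$ is written $\ell_p(X)$. We
put $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The cardinality of a set
$F$ is $\#F$, and $|R|$ is the Lebesgue measure of $R$. Limits of
families indexed by a countable set are taken along the cofinite
filter.

\section{Strongly absolute bases}\label{sec: absolute}
It is convenient to identify a space with an unconditional basis with
its space of coefficients.

\begin{definition}\label{def: lattice}
A \textit{sequence lattice} on a countable set $J$ is a quasi-Banach
space $X$ of scalar families $a=(a_j)_{j\in J}$ such that:
\begin{itemize}
\item[(a)] the unit vectors $e_j$ have norm one and span a dense
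subspace;
\item[(b)] if $a\in X$ and $|b|\le|a|$, then $b\in X$ and
$\|b\|\le\|a\|$;
\item[(c)] for some $r\in(0,1]$ and all $a,b\in X$,
\begin{equation}\label{eq: convex}
\bigl\|(|a|^r+|b|^r)^{1/r}\bigr\|^r\le\|a\|^r+\|b\|^r.
\end{equation}
\end{itemize}
\end{definition}

The unit vectors then form an unconditional basis, $|a_j|\le\|a\|$ for
all $j$, and $\|a+b\|^r\le\|a\|^r+\|b\|^r$. For $A\subseteq J$, the
\textit{coordinate subspace} $X_A$ consists of the vectors supported in
$A$. It is the range of the contractive projection $P_Aa=1_Aa$.

\begin{definition}\cite{KLW}
A sequence lattice $X$ is \textit{strongly absolute} if for every
$\varepsilon>0$ there is a constant $C_\varepsilon>0$ such that
\begin{equation}\label{eq: absolute}
\sum_j|a_j|\le C_\varepsilon\sup_j|a_j|+\varepsilon\|a\|
\qquad(a\in X).
\end{equation}
\end{definition}

This property passes to coordinate subspaces. It also passes to the
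\textit{finite powers} $X\oplus\dots\oplus X$, which are sequence
lattices when normed as $\ell_r$-sums. It holds whenever
\begin{equation}\label{eq: ls}
\|a\|_{\ell_s}\le C\|a\|\qquad(a\in X)
\end{equation}
for some $s<1$, because
$\|a\|_{\ell_1}\le\|a\|_{\ell_\infty}^{1-s}\|a\|_{\ell_s}^s$.

The two results of this section are a version of the method of large
coefficients from \cite{KLW,Wo2}. They are not new, but the proofs are
short, and we give them in the form in which they will be used.

\begin{lem}\label{lem: diagonal}
Let $U:X\to Z$ be an operator between sequence lattices, and put
$u_{ji}=(Ue_i)_j$. If $Z$ satisfies \eqref{eq: convex} with exponent
$r$, then
$$\Bigl\|\bigl(\max_i|a_iu_{ji}|\bigr)_j\Bigr\|
\le2^{1/r}\|U\|\,\|a\|$$
for every finitely supported $a\in X$.
\end{lem}
\begin{proof}
Let $\mathbb E$ denote the average over all choices of signs
$\theta_i=\pm1$ on the support of $a$. Reversing the sign $\theta_i$
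changes $(U(\theta a))_j$ by $\pm2a_iu_{ji}$. Hence
$|(U(\theta a))_j|\ge|a_iu_{ji}|$ for at least half of the choices, and
so
$$\max_i|a_iu_{ji}|^r\le2\,\mathbb E|(U(\theta a))_j|^r.$$
By \eqref{eq: convex},
$$\bigl\|(\mathbb E|U(\theta a)|^r)^{1/r}\bigr\|^r
\le\mathbb E\|U(\theta a)\|^r\le\|U\|^r\|a\|^r,$$
and the lemma follows.
\end{proof}

\begin{prop}\label{prop: pieces}
Let $X$ and $Z$ be sequence lattices on $I$ and $J$ respectively.
Suppose that $Z$ is strongly absolute and that $X\lec Z$. Then there
are a finite partition $I=I_1\cup\dots\cup I_m$ and a map
$\varphi:I\to J$ such that, for each $l$, $\varphi$ is injective on
$I_l$ and $(e_i)_{i\in I_l}$ is equivalent to
$(e_{\varphi(i)})_{i\in I_l}$.
\end{prop}
\begin{proof}
Let $U:X\to Z$ and $V:Z\to X$ have norm at most $K$, with $VU$ the
identity. Put $u_{ji}=(Ue_i)_j$ and $v_{ij}=(Ve_j)_i$. These numbers
have modulus at most $K$.

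Fix $i$ and let $b=(v_{ij}u_{ji})_{j\in J}$. Then $\sum_jb_j=1$. Also
$|b|\le K|Ue_i|$, so that $\|b\|\le K^2$. Applying
\eqref{eq: absolute} with $\varepsilon=1/(2K^2)$, we get
$\sup_j|b_j|\ge1/(2C_\varepsilon)$. Thus, with
$\eta=1/(3KC_\varepsilon)$, we can choose $\varphi(i)\in J$ so that
\begin{equation}\label{eq: large}
|u_{\varphi(i)i}|\ge\eta\qquad\text{and}\qquad
|v_{i\varphi(i)}|\ge\eta.
\end{equation}

Next we bound the fibres of $\varphi$. Let $F$ be a finite subset of
$\varphi^{-1}(j)$. Then $\eta1_F\le|Ve_j|$, so $\|1_F\|\le K/\eta$.
Choose scalars $\theta_i$ of modulus one with
$\theta_iu_{ji}=|u_{ji}|$. We obtain
$$\eta\,\#F\le|(U(\theta1_F))_j|\le K\|1_F\|\le K^2/\eta.$$
So every fibre has at most $K^2/\eta^2$ elements, and $I$ splits into
finitely many sets $I_l$ on which $\varphi$ is injective.

Finally, let $a$ be finitely supported in $I_l$, and let
$a'=\sum_ia_ie_{\varphi(i)}$. By \eqref{eq: large} and
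Lemma~\ref{lem: diagonal}, applied to $U$ and $a$, we have
$\|a'\|\le C\|a\|$ with $C$ independent of $a$. The same lemma, applied
to $V$ and $a'$, gives $\|a\|\le C'\|a'\|$.
\end{proof}

\section{Thin sets and decompositions}\label{sec: thin}
Let $Z$ be a sequence lattice on $J$. By a \textit{block sequence} we
mean an infinite sequence of vectors with finite, pairwise disjoint
supports, whose norms are bounded and bounded away from zero. An
\textit{$\ell_p$-sequence} is a sequence equivalent to the unit vector
basis of $\ell_p$.

\begin{definition}
A set $A\subseteq J$ is \textit{thin} if every block sequence in $Z_A$
has a subsequence which is an $\ell_p$-sequence.
\end{definition}

Finite sets are thin, and so are subsets of thin sets.

\begin{lem}\label{lem: thin}
Let $A,B\subseteq J$.
\begin{itemize}
\item[(a)] If $A$ and $B$ are thin, then $A\cup B$ is thin.
\item[(b)] Suppose that $\varphi:A\to J$ is injective and that
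$(e_j)_{j\in A}$ is equivalent to $(e_{\varphi(j)})_{j\in A}$. If
$\varphi(A)$ is thin, then $A$ is thin.
\item[(c)] If $A$ is thin, then $Z_A$ contains no copy of $\ell_2$.
\end{itemize}
\end{lem}
\begin{proof}
(a) We may take $A$ and $B$ disjoint. Let $(u_k)$ be a block sequence
in $Z_{A\cup B}$. After passing to a subsequence, each of $(P_Au_k)$
and $(P_Bu_k)$ either is an $\ell_p$-sequence or has its $k$th term of
norm at most $2^{-k}$ for all $k$. In both cases it is dominated by the
unit vector basis of $\ell_p$, and therefore so is $(u_k)$. Since
$\inf\|u_k\|>0$, at least one of the two sequences is of the first
kind. The projections $P_A$ and $P_B$ are contractive, so this gives
the lower $\ell_p$-estimate for $(u_k)$.

(b) The isomorphism induced by $\varphi$ takes block sequences to block
sequences.

(c) Let $Y$ be an infinite-dimensional subspace of $Z_A$. Choose
inductively vectors $y_k\in Y$ of norm one and finite truncations $u_k$
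of $y_k$, so that $y_k$ vanishes on the supports of $u_1,\dots,u_{k-1}$
and $\|y_k-u_k\|\le2^{-k}$. Then $(u_k)$ is a block sequence, so it has
a subsequence which is an $\ell_p$-sequence. A tail of the
corresponding subsequence of $(y_k)$ is an $\ell_p$-sequence as well.
Hence $Y$ is not locally convex.
\end{proof}

\begin{definition}
A \textit{gauge} for $Z$ is a family $(\omega_j)_{j\in J}$ of positive
numbers, tending to zero, such that every $A\subseteq J$ with
$\sum_{j\in A}\omega_j<\infty$ is thin.
\end{definition}

Given a partition $(J_k)_{k\in\N}$ of $J$ and a set $S\subseteq\N$, we
write $J(S)=\bigcup_{k\in S}J_k$.

\begin{thm}\label{thm: decomposition}
Let $Z$ be a strongly absolute sequence lattice on $J$ which has a
gauge, and suppose that $I\subseteq J$ is not thin. Then $J$ has a
partition into finite sets $(J_k)_{k\in\N}$ with the following
property. If $S,T\subseteq\N$ and $S\setminus T$ is infinite, then
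$Z_{I\cap J(S)}$ is not isomorphic to a complemented subspace of any
finite power of $Z_{J(T)}$.
\end{thm}
\begin{proof}
Identify $J$ with $\N$, and let $(\omega_j)$ be a gauge. There is a
block sequence in $Z_I$ no subsequence of which is an
$\ell_p$-sequence. We choose a subsequence $(u_k)$ of it, with supports
$G_k$, and integers $0=n_0<n_1<\cdots$, such that
$G_k\subseteq J_k=\{n_{k-1}+1,\dots,n_k\}$ and
\begin{align}
n_{k-1}\max_{j\in G_k}\omega_j&\le2^{-k},\label{eq: early}\\
(\#G_k)\sup_{j>n_k}\omega_j&\le2^{-k}.\label{eq: late}
\end{align}
This is possible because $\omega_j\to0$. Given $n_{k-1}$, first take
$u_k$ far enough out for \eqref{eq: early}, and then take $n_k$ large
enough for \eqref{eq: late}.

Let $S\setminus T$ be infinite. Then the set
$G=\bigcup_{k\in S\setminus T}G_k$ is not thin, and it is contained in
$I\cap J(S)$. It suffices to rule out that $Z_G$ is isomorphic to a
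complemented subspace of a finite power of $Z_{J(T)}$.

Suppose that it is. Apply Proposition~\ref{prop: pieces}, and refine
the partition so that each piece is sent into a single summand of the
power. We obtain a partition $G=I_1\cup\dots\cup I_m$ and a map
$\varphi:G\to J(T)$ which, on each $I_l$, is injective and induces an
equivalence of unit vectors.

If $k\in S\setminus T$ and $j\in G_k$, then $\varphi(j)\notin J_k$.
Call $j$ \textit{early} if $\varphi(j)\le n_{k-1}$, and \textit{late}
if $\varphi(j)>n_k$. Let $A_l$ be the set of early elements of $I_l$,
and $B_l$ the set of late ones. Since $\varphi$ is injective on $I_l$,
we have $\#(A_l\cap G_k)\le n_{k-1}$. So \eqref{eq: early} gives
$$\sum_{j\in A_l}\omega_j\le\sum_k2^{-k}<\infty,$$
and $A_l$ is thin. On the other hand, \eqref{eq: late} gives
$$\sum_{j\in\varphi(B_l)}\omega_j
\le\sum_k(\#G_k)\sup_{j>n_k}\omega_j<\infty.$$
Thus $\varphi(B_l)$ is thin, and so is $B_l$ by
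Lemma~\ref{lem: thin}(b). We have written $G$ as a union of $2m$ thin
sets, which contradicts Lemma~\ref{lem: thin}(a).
\end{proof}

\begin{cor}\label{cor: notprimary}
Under the hypotheses of Theorem~\ref{thm: decomposition}, $Z$ is the
direct sum of two coordinate subspaces neither of which contains a
complemented copy of $Z_I$. In particular, $Z$ is not primary.
\end{cor}
\begin{proof}
Take $S=\N$, and take for $T$ first the even and then the odd integers.
Since $Z_I\lec Z$, neither summand is isomorphic to $Z$.
\end{proof}

\begin{rem}
Take $I=J$, and let $S$ and $T$ be infinite. Then
$Z_{J(S)}\lec Z_{J(T)}$ if and only if $S\setminus T$ is finite.
Indeed, $J(T)$ has an infinite thin subset, so $Z_{J(T)}$ has a
coordinate subspace isomorphic to $\ell_p$. It therefore absorbs
finite-dimensional summands.
\end{rem}

\section{Decompositions of Hardy spaces}\label{sec: hardy}
We now turn to the lattices which occur in harmonic analysis. Let
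$(\Omega,\mu)$ be a $\sigma$-finite measure space, let
$\rho=(\rho_j)_{j\in J}$ be a family of probability densities on
$\Omega$, and let $0<q<\infty$. For a scalar family $a$ put
$$\sigma(a)=\Bigl(\sum_j\bigl(|a_j|^p\rho_j\bigr)^{q/p}\Bigr)^{p/q},
\qquad\|a\|=\Bigl(\int_\Omega\sigma(a)\,d\mu\Bigr)^{1/p},$$
and let $X(\rho,q)=\{a:\|a\|<\infty\}$. Thus $\|a\|$ is the norm of
$(a_j\rho_j^{1/p})_j$ in $L_p(\ell_q)$. The space $X(\rho,q)$ is a
sequence lattice: \eqref{eq: convex} holds with $r=\min(p,q)$, by the
triangle inequality in $L_{p/r}(\ell_{q/r})$. When $\rho_j$ is the
uniform density $1_{B_j}/\mu(B_j)$ of a set $B_j$, we call $X(\rho,q)$
the \textit{$q$-lattice of the family} $(B_j)$.

Below, \textit{locally in measure} means in measure on every set of
finite measure. The first lemma is the disjointification argument of
Kadec and Pe{\l}czy\'nski \cite{KP}.

\begin{lem}\label{lem: disjoint}
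Let $(u_k)$ be a block sequence in $X(\rho,q)$ such that
$\sigma(u_k)\to0$ locally in measure. Then some subsequence of $(u_k)$
is an $\ell_p$-sequence.
\end{lem}
\begin{proof}
Let $w$ be a strictly positive probability density. Replacing $\mu$ by
$w\mu$ and $\rho_j$ by $\rho_j/w$ changes neither the norm nor the
hypothesis. So we may assume that $\mu(\Omega)=1$. We may also assume
that $\|u_k\|=1$.

Put $f_k=\sigma(u_k)$. There are numbers $\varepsilon_k\to0$ such that
the sets $E_k=\{f_k>\varepsilon_k\}$ satisfy $\mu(E_k)\to0$. Pass to a
subsequence for which $\varepsilon_k\le2^{-k-1}$ and the integral of
$f_k$ over $\bigcup_{l>k}E_l$ is at most $2^{-k-1}$. The sets
$D_k=E_k\setminus\bigcup_{l>k}E_l$ are then disjoint, and
$\int_{\Omega\setminus D_k}f_k\,d\mu\le2^{-k}$.

The norm of $\sum c_ku_k$ is that of $(c_kf_k^{1/p})_k$ in
$L_p(\ell_q)$. Hence
$$\Bigl\|\sum_kc_ku_k\Bigr\|^p\ge\sum_k|c_k|^p\int_{D_k}f_k\,d\mu
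\ge\frac12\sum_k|c_k|^p.$$
Splitting each $f_k$ into its parts on and off $D_k$, we also get
$$\Bigl\|\sum_kc_ku_k\Bigr\|^r
\le\|c\|_{\ell_p}^r+\sum_k|c_k|^r2^{-kr/p}\le C\|c\|_{\ell_p}^r,$$
where $r=\min(p,q)$.
\end{proof}

\begin{lem}\label{lem: gauge}
If $\rho_j\to0$ locally in measure, then $X(\rho,q)$ has a gauge.
\end{lem}
\begin{proof}
As before, assume that $\mu(\Omega)=1$. Choose positive numbers
$\eta_j\to0$ with $\mu\{\rho_j>\eta_j\}\le\eta_j$, and put
$\omega_j=\eta_j+\eta_j^{q/p}$.

Suppose that $\sum_{j\in A}\omega_j<\infty$. Let $(u_k)$ be a block
sequence in the coordinate subspace of $A$, scaled so that
$\|u_k\|\le1$, and let $G_k$ be the support of $u_k$. Then
$\delta_k=\sum_{j\in G_k}\omega_j\to0$. Outside the set
$\bigcup_{j\in G_k}\{\rho_j>\eta_j\}$, whose measure is at most
$\delta_k$, we have
$$\sigma(u_k)\le\Bigl(\sum_{j\in G_k}\eta_j^{q/p}\Bigr)^{p/q}
\le\delta_k^{p/q}.$$
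Thus $\sigma(u_k)\to0$ in measure, and Lemma~\ref{lem: disjoint} shows
that $A$ is thin.
\end{proof}

A \textit{dyadic rectangle} is a product of $d$ dyadic subintervals of
$[0,1)$. Let $X^d$ denote the $2$-lattice of the family of all dyadic
rectangles in $[0,1)^d$. (The superscript is not a power.) We need the
following two descriptions of function spaces by their coefficients.
The first is due to Wojtaszczyk for $d=1$, and the general case is
obtained by taking tensor products.

\begin{theoremA}\cite{Wo1,KLW}
For every $d\ge1$, $H^p(\D^d)\simeq X^d$.
\end{theoremA}

The second is the wavelet characterization of the Triebel--Lizorkin
spaces.

\begin{theoremB}\cite{FJW,Tr}
Let $\alpha\in\R$ and $0<q<\infty$. Then $\dot F^\alpha_{p,q}(\R^d)$ is
isomorphic to the $q$-lattice of the family of all dyadic cubes in
$\R^d$, and $F^\alpha_{p,q}(\R^d)$ is isomorphic to the $q$-lattice of
the family of dyadic cubes of side at most one. In these families each
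cube is listed at least once and at most $2^d$ times.
\end{theoremB}

These lattices are known to be strongly absolute (for $X^d$ see
\cite{KLW}). Here is a direct verification.

\begin{lem}\label{lem: ls}
The lattices in Theorems~A and~B satisfy \eqref{eq: ls} for every
$s>p$. So do finite or countable $\ell_p$-sums of coordinate subspaces
of any one of them.
\end{lem}
\begin{proof}
For finitely supported $a$, let
$N(a)=\int\max_j|a_j|^p\rho_j\,d\mu$. Since $N(a)\le\|a\|^p$, it is
enough to prove that
\begin{equation}\label{eq: N}
\|a\|_{\ell_s}^p\le CN(a).
\end{equation}

Consider cubes first. The measures of the dyadic cubes containing a
given point form a geometric progression. Hence
$\sum_{j\in F}\rho_j\le2^{d+1}\max_{j\in F}\rho_j$ for every finite set
$F$. Take $F=\{j:|a_j|\ge\lambda\}$ and integrate. This gives
$\lambda^p\#F\le2^{d+1}N(a)$. So the $k$th largest of the numbers
$|a_j|^p$ is at most $2^{d+1}N(a)/k$, and \eqref{eq: N} follows because
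$s>p$. The case of $X^1$ is included.

For $X^d$ we use induction on $d$. Write a rectangle as $Q\times R$,
where $Q$ is an interval, and put
$$b_Q(t)=\max_R|a_{Q\times R}|^p\,\frac{1_R(t)}{|R|}
\qquad(t\in[0,1)^{d-1}).$$
By the case $d=1$, Minkowski's inequality, and the inductive
hypothesis,
\begin{align*}
N(a)&\ge c\int\Bigl(\sum_Qb_Q(t)^{s/p}\Bigr)^{p/s}dt\\
&\ge c\Bigl(\sum_Q\Bigl(\int b_Q(t)\,dt\Bigr)^{s/p}\Bigr)^{p/s}
\ge c'\Bigl(\sum_{Q,R}|a_{Q\times R}|^s\Bigr)^{p/s}.
\end{align*}
The assertion about $\ell_p$-sums follows from
$\|\cdot\|_{\ell_s}\le\|\cdot\|_{\ell_p}$.
\end{proof}

We can now prove \eqref{eq: main}.

\begin{thm}\label{thm: hardy}
Let $0<p<1$ and $d\ge1$. Then $H^p(\D^d)$ is the direct sum of two
closed subspaces neither of which contains a complemented copy of
$H^p(\D)$. In particular, $H^p(\D^d)$ is not primary.
\end{thm}
\begin{proof}
The lattice $Z=X^d$ is strongly absolute by Lemma~\ref{lem: ls}. Only
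finitely many dyadic rectangles have measure greater than a given
positive number, so $Z$ has a gauge by Lemma~\ref{lem: gauge}. Let $I$
be the set of rectangles $Q\times[0,1)^{d-1}$, where $Q$ is a dyadic
interval. Then $Z_I$ is isometric to $X^1$. The vectors
$$u_k=2^{-k/p}\sum_{R\in I,\ |R|=2^{-k}}e_R$$
are disjointly supported and satisfy $\sigma(u_k)=1$. Hence
$\|\sum c_ku_k\|=\|c\|_{\ell_2}$, and $I$ is not thin. Now apply
Corollary~\ref{cor: notprimary} and Theorem~A.
\end{proof}

\begin{thm}\label{thm: complemented}
Let $Y$ be a complemented subspace of $H^p(\D^d)$ which has an
unconditional basis and contains a copy of $\ell_2$. Then $Y$ is not
primary.
\end{thm}
\begin{proof}
Let $(y_i)$ be a normalized unconditional basis of
$Y\subseteq L_p(\mathbb T^d)$. Averaging over signs and using
Khintchine's inequality, we see that $(y_i)$ is equivalent to the unit
vector basis of $X(\rho,2)$, where $\rho_i=|y_i|^p$. By
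Proposition~\ref{prop: pieces}, $Y$ is isomorphic to a finite
$\ell_p$-sum $Z$ of coordinate subspaces of $X^d$.

Now $Z$ is the $2$-lattice of a family of distinct dyadic rectangles in
a finite disjoint union of unit cubes. It is strongly absolute and has
a gauge, by Lemmas~\ref{lem: ls} and~\ref{lem: gauge}. Its index set is
not thin, by Lemma~\ref{lem: thin}(c). So
Corollary~\ref{cor: notprimary} applies.
\end{proof}

\begin{rem}
The hypothesis that $Y$ contains $\ell_2$ cannot simply be dropped,
since $\ell_p\lec H^p(\D)$ and $\ell_p$ is primary.
\end{rem}

\begin{thm}\label{thm: TL}
Let $0<p<1$, $0<q<\infty$, $\alpha\in\R$ and $d\ge1$. Each of the
spaces $F^\alpha_{p,q}(\R^d)$ and $\dot F^\alpha_{p,q}(\R^d)$ is
primary if and only if $q=p$. In particular,
$H^p(\R^d)=\dot F^0_{p,2}(\R^d)$ is not primary.
\end{thm}
\begin{proof}
Let $Z$ be the lattice given by Theorem~B. If $q=p$, then $Z=\ell_p$,
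which is primary by \cite{St}.

Suppose that $q\ne p$. Given $\varepsilon>0$, a bounded set meets only
finitely many dyadic cubes $Q$ with
$\varepsilon\le|Q|\le1/\varepsilon$. The density of a smaller cube is
supported on a set of measure less than $\varepsilon$, and that of a
larger cube is bounded by $\varepsilon$. So the densities tend to zero
locally in measure, and $Z$ has a gauge. It is strongly absolute by
Lemma~\ref{lem: ls}.

Let $u_k=\sum|Q|^{1/p}e_Q$, where the sum runs over one copy of each
dyadic cube $Q\subseteq[0,1)^d$ of side $2^{-k}$. Then
$\|\sum c_ku_k\|=\|c\|_{\ell_q}$. Thus the index set of $Z$ is not
thin, and Corollary~\ref{cor: notprimary} applies.
\end{proof}

\section{Maximal ideals of operators}\label{sec: ideals}
Let $\mathcal L(Y)$ denote the algebra of operators on $Y$. Ideals are
two-sided. Beanland, Kania and Laustsen \cite{BKL} used the ideals
generated by basis projections to find a continuum of maximal ideals
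when $Y$ is Tsirelson's space or a Schreier space. We use ideals of the
same kind, indexed by ultrafilters. In the following theorem $Y$ is not
required to have a basis.

\begin{thm}\label{thm: ideals}
Let $Z$ and $I$ satisfy the hypotheses of
Theorem~\ref{thm: decomposition}, and suppose that
$Z_I\lec Y\lec Z$. Then $\mathcal L(Y)$ has exactly $2^{\mathfrak c}$
maximal ideals.
\end{thm}
\begin{proof}
Let $(J_k)$ be the partition given by
Theorem~\ref{thm: decomposition}. For a free ultrafilter $\mathcal U$
on $\N$, let $\mathcal I_{\mathcal U}$ be the set of operators on $Y$
which factor through a finite power of $Z_{J(T)}$ for some
$T\notin\mathcal U$. The union of two sets outside $\mathcal U$ is
outside $\mathcal U$. So $\mathcal I_{\mathcal U}$ is closed under
addition, and it is an ideal.

If the identity belonged to $\mathcal I_{\mathcal U}$, then $Y$, and
hence $Z_I$, would be isomorphic to a complemented subspace of a finite
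power of $Z_{J(T)}$ for some $T\notin\mathcal U$. This is impossible,
because $\N\setminus T$ is infinite. By Zorn's lemma,
$\mathcal I_{\mathcal U}$ is contained in a maximal ideal
$\mathcal M_{\mathcal U}$.

Let $\mathcal U$ and $\mathcal V$ be distinct free ultrafilters, and
choose $T\in\mathcal V\setminus\mathcal U$. Write the identity of $Y$
as $VU$, with $U:Y\to Z$ and $V:Z\to Y$. Then
$$VU=VP_{J(T)}U+VP_{J(\N\setminus T)}U
\in\mathcal I_{\mathcal U}+\mathcal I_{\mathcal V},$$
and so $\mathcal M_{\mathcal U}\ne\mathcal M_{\mathcal V}$. As there
are $2^{\mathfrak c}$ free ultrafilters on $\N$, this gives the lower
bound. The upper bound holds because $Y$ is separable, so that
$\mathcal L(Y)$ has cardinality $\mathfrak c$.
\end{proof}

The hypotheses were checked in Section~\ref{sec: hardy} for all the
spaces in the next statement.

\begin{cor}
The algebra $\mathcal L(Y)$ has exactly $2^{\mathfrak c}$ maximal
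ideals in each of the following cases:
\begin{itemize}
\item[(a)] $H^p(\D)\lec Y\lec H^p(\D^d)$ for some $d\ge1$;
\item[(b)] $Y$ is as in Theorem~\ref{thm: complemented};
\item[(c)] $Y$ is one of the spaces in Theorem~\ref{thm: TL}, with
$q\ne p$.
\end{itemize}
\end{cor}

\section{Subspaces spanned by full levels}\label{sec: levels}
A dyadic rectangle has \textit{level} $n$ if its measure is $2^{-n}$.
For $\Gamma\subseteq\N_0$, let $X^d_\Gamma$ be the coordinate subspace
of $X^d$ given by the rectangles whose level belongs to $\Gamma$. In
this section we compare these spaces with one another.

For $d=1$, complemented subspaces of $H^p(\D)$ were investigated by
Wojtaszczyk \cite{Wo2}, and Smela \cite{Sm1,Sm2} studied the
subsequences of the Haar system consisting of full levels, as well as
rearrangements of subsequences. The case $d=1$ of what follows is close
to their work and may overlap with it. Our argument does not use their
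results, and it applies to every $d$.

\begin{thm}\label{thm: levels}
Let $\Lambda,\Gamma\subseteq\N_0$ be nonempty, and let $d\ge1$. Then
each of these conditions implies the other two:
\begin{itemize}
\item[(a)] $\sup_{n\in\Lambda}\dist(n,\Gamma)<\infty$;
\item[(b)] $X^d_\Lambda$ is isomorphic to a complemented subspace of a
finite power of $X^d_\Gamma$;
\item[(c)] $X^1_\Lambda\lec\ell_p(X^d_\Gamma)$.
\end{itemize}
\end{thm}

For an integer $i$, we write $\Gamma+i$ for the set of non-negative
integers of the form $n+i$ with $n\in\Gamma$. We shall use the
following \textit{rescaling}. If $R_0$ has level $m$, then the natural
affine map of $R_0$ onto $[0,1)^d$ induces an isometry from the closed
span of
$$\{e_R:\text{$R\subseteq R_0$ and $R$ has its level in $\Gamma$}\}$$
onto $X^d_{\Gamma-m}$.

\begin{proof}[Proof of Theorem~\ref{thm: levels}]
(a)$\Rightarrow$(b). The set $\Lambda$ is covered by finitely many
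translates of $\Gamma$. So it suffices to treat $\Lambda=\Gamma-m$ and
$\Lambda=\Gamma+m$, where $m\ge0$. The first case is immediate from
rescaling. In the second, assign each rectangle whose level is in
$\Gamma+m$ to a rectangle of level $m$ containing it. This splits
$X^d_{\Gamma+m}$ into finitely many coordinate subspaces, each of which
rescales to a coordinate subspace of $X^d_\Gamma$.

(b)$\Rightarrow$(c). The space $X^1_\Lambda$ is isometric to a
coordinate subspace of $X^d_\Lambda$.

(c)$\Rightarrow$(a). The space $Z=\ell_p(X^d_\Gamma)$ is the
$2$-lattice of a family $(B_j)$ of rectangles in a countable disjoint
union of unit cubes. Each $B_j$ has its level in $\Gamma$, and $Z$ is
strongly absolute by Lemma~\ref{lem: ls}. Apply
Proposition~\ref{prop: pieces} to $X^1_\Lambda\lec Z$. We obtain a
partition into $m$ pieces and a map $\varphi$.

Suppose that (a) fails. Choose $n_1<n_2<\cdots$ in $\Lambda$ such that
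$t_k=\dist(n_k,\Gamma)$ is positive and tends to infinity. After
passing to a subsequence, one and the same piece contains, for every
$k$, a set $F_k$ of at least $2^{n_k}/m$ intervals of level $n_k$. Put
$$u_k=2^{-n_k/p}\sum_{Q\in F_k}e_Q,\qquad
v_k=2^{-n_k/p}\sum_{Q\in F_k}e_{\varphi(Q)}.$$
The function $\sigma(u_k)$ is the indicator of a subset of $[0,1)$ of
measure at least $1/m$. Thus $(u_k)$ and $(v_k)$ are equivalent block
sequences, and a sum of $N$ distinct vectors $u_k$ has norm at most
$N^{1/2}$. In particular, no subsequence of $(v_k)$ is an
$\ell_p$-sequence. We shall contradict Lemma~\ref{lem: disjoint} by
showing that $\sigma(v_k)\to0$ in measure.

Pointwise, $\sigma(v_k)$ is the $\ell_{2/p}$-norm of the family
$$f_Q=2^{-n_k}\frac{1_{B_{\varphi(Q)}}}{|B_{\varphi(Q)}|}
\qquad(Q\in F_k).$$
By the definition of $t_k$, every $Q\in F_k$ satisfies
$$|B_{\varphi(Q)}|\le2^{-n_k-t_k}\qquad\text{or}\qquad
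|B_{\varphi(Q)}|\ge2^{-n_k+t_k}.$$
The functions $f_Q$ of the first kind all vanish outside a set $E_k$ of
measure at most $2^{-t_k}$. Those of the second kind are bounded by
$2^{-t_k}$. Let $h_k=\sum_{Q\in F_k}f_Q$, so that $\int h_k\le1$.
Outside $E_k$ we have
$$\sigma(v_k)\le\bigl(\max_{Q\in F_k}f_Q\bigr)^{1-p/2}h_k^{p/2}
\le2^{-t_k(1-p/2)}h_k^{p/2}.$$
Markov's inequality now shows that $\sigma(v_k)\to0$ in measure.
\end{proof}

Say that $\Gamma$ has \textit{bounded gaps} if, for some $L\in\N$, it
meets every set of $L$ consecutive non-negative integers. We recall
Pe{\l}czy\'nski's decomposition method \cite{Pe}, whose proof does not
involve local convexity: if $W\simeq\ell_p(W)$ and $W\lec Y\lec W$,
then $Y\simeq W$.

\begin{cor}\label{cor: gaps}
Let $\Gamma\subseteq\N_0$ be nonempty. If $\Gamma$ has bounded gaps,
then $X^d_\Gamma\simeq H^p(\D^d)$. Otherwise
$H^p(\D)\not\lec\ell_p(X^d_\Gamma)$.
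\end{cor}
\begin{proof}
The second assertion is Theorem~\ref{thm: levels} with
$\Lambda=\N_0$.

For the first, consider the disjoint rectangles
$[2^{-m},2^{1-m})\times[0,1)^{d-1}$, $m\ge1$. By rescaling,
$X^d_\Gamma$ has a coordinate subspace isometric to the $\ell_p$-sum of
the spaces $X^d_{\Gamma-m}$. Any $L$ consecutive sets $\Gamma-m$ cover
$\N_0$. So the $\ell_p$-sum of the corresponding $L$ spaces has a
coordinate subspace which is $L^{1/p}$-isomorphic to $X^d$. Hence
$$\ell_p(X^d)\lec X^d_\Gamma\lec X^d\lec\ell_p(X^d).$$
The decomposition method gives
$X^d_\Gamma\simeq\ell_p(X^d)\simeq X^d$.
\end{proof}

\begin{cor}
For nonempty $\Lambda,\Gamma\subseteq\N_0$, the spaces
$\ell_p(X^d_\Lambda)$ and $\ell_p(X^d_\Gamma)$ are isomorphic if and
only if the Hausdorff distance between $\Lambda$ and $\Gamma$ is
finite.
\end{cor}
\begin{proof}
If the spaces are isomorphic, use (c)$\Rightarrow$(a) in both
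directions. If the distance is finite, then by (a)$\Rightarrow$(b) each
of the two spaces contains a complemented copy of the other, and the
decomposition method applies.
\end{proof}

\begin{rem}
Let $\Gamma$ be the set of $n\in\N_0$ for which
$\lfloor\sqrt n\rfloor$ is even. Neither $\Gamma$ nor its complement
has bounded gaps. By Corollary~\ref{cor: gaps},
$$H^p(\D^d)\simeq X^d_\Gamma\oplus X^d_{\N_0\setminus\Gamma}$$
is an explicit decomposition of the form \eqref{eq: main}.

Nevertheless, both summands contain an isometric copy of $X^d$. To see
this for $X^d_\Gamma$, assign distinct levels $n(R)\in\Gamma$ to the
dyadic rectangles $R$, with $2^{-n(R)}\le|R|$. Partition each $R$ into
dyadic rectangles $R'$ of level $n(R)$, and send $e_R$ to
$\sum_{R'}(|R'|/|R|)^{1/p}e_{R'}$. This map preserves the function
$\sigma$. The other summand is treated in the same way. Thus the word
``complemented'' is essential to the way in which these summands differ
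from the whole space.
\end{rem}

\end{document}
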